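\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[all]{xy}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{De}{Definition}[section]
\newtheorem{Th}[De]{Theorem}
\newtheorem{Prop}[De]{Proposition}
\newtheorem{Le}[De]{Lemma}
\newtheorem{Co}[De]{Corollary}
\newcommand{\pf}{\noindent{\it Proof}. }
\newcommand{\rdg}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\MV}{MV}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\FF}{\mathbb F}
\newcommand{\into}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}

\title{Classification and comparison of recollements\\ of abelian categories}
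\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all recollements of two given abelian categories, and we determine when a comparison functor between two of them exists and when it is an equivalence. No projective or injective objects are assumed.

\medskip\noindent
Mathematics Subject Classification: 18E10, 18E35, 18G15, 16D90

\noindent
Keywords and Phrases: recollement, MacPherson--Vilonen construction, functor cohomology
\end{abstract}

\section{Introduction}

A recollement presents an abelian category as glued from a subcategory and a quotient. The notion originates with perverse sheaves \cite{BBD}, and every idempotent of a ring gives an instance of it. For stable $\infty$-categories, a recollement is determined by one functor between its outer terms \cite[A.8.11]{Lu}. For abelian categories, the construction of MacPherson and Vilonen \cite{MV} yields some recollements but not all. Our aim is to find gluing data which yield all of them, each exactly once.

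Fix abelian categories $\A'$ and $\A''$. A \emph{recollement of $\A''$ and $\A'$} is an abelian category $\A$ with functors and adjoints
$$\A'\xrightarrow{\ i_*\ }\A\xrightarrow{\ j^*\ }\A'',\qquad i^*\dashv i_*\dashv i^!,\qquad j_!\dashv j^*\dashv j_*,$$
such that:
\begin{enumerate}
\item $i_*$, $j_!$ and $j_*$ are fully faithful;
\item the essential image of $i_*$ is the kernel of $j^*$.
\end{enumerate}
We regard $\A'$ as a subcategory of $\A$. A \emph{comparison functor} between two recollements of $\A''$ and $\A'$ is an exact functor which commutes, up to natural isomorphism, with $i_*$, $j^*$, $j_!$ and $j_*$. It then commutes with $i^*$ and $i^!$ as well. Two recollements are \emph{equivalent} if some comparison functor between them is an equivalence of categories.

Franjou and Pirashvili showed that a comparison functor need not be an equivalence. For categories with enough projectives and injectives, they characterized the equivalences by means of derived functors \cite[Theorem 7.2]{FP}. They also proved that a recollement with enough projectives is a MacPherson--Vilonen construction exactly when $i_*$ has an exact retraction and $\mathrm L_2i^*$ vanishes on the projectives of $\A'$ \cite[Theorem 8.7]{FP}. Treumann \cite[Section 4]{Tr} obtained a MacPherson--Vilonen presentation without projectives, for certain linear categories of finite length in which $\A'$ is generated by one simple object $s$ with $\Ext^1(s,s)=\Ext^2(s,s)=0$. The recollements with a given \emph{middle} term are classified in \cite{PV}. We know of no earlier classification for arbitrary given outer terms.

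Put $K=i^!j_!$ and $C=i^*j_*$. These are the kernel and cokernel of the norm $N:j_!\to j_*$. An object $A$ of $\A$, with $X=j^*A$, determines two subobjects: the kernel of $KX\to A$ and the image of $A\to CX$. Together with $X$, they form the \emph{type} of $A$. Types make sense for any two additive functors $K,C:\A''\to\A'$, and on types $e=(X,K_e,C_e)$ there are two functors $U(e)=C_e$ and $V(e)=KX/K_e$. The following statement collects Theorems \ref{classification}, \ref{comparison}, \ref{existence} and \ref{MVth}.

\medskip\noindent
\textsc{Theorem.} {\it Let $\A'$ and $\A''$ be any abelian categories.
\begin{enumerate}
\item Equivalence classes of recollements of $\A''$ and $\A'$ are in bijection with isomorphism classes of quadruples $(K,C,\cS,\kappa)$. Here $K,C:\A''\to\A'$ are half exact additive functors, $\cS$ is a saturated category of types, and $\kappa\in\Ext^2_\cS(U,V)$ is a nondegenerate class.
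\item A comparison functor $\A\to\B$ exists if and only if the quadruple of $\A$ is isomorphic to the restriction of that of $\B$ to a saturated subcategory. Every comparison functor is fully faithful. It is an equivalence if and only if $\Ext^2_\A(L,M)\to\Ext^2_\B(L,M)$ is injective for all $L,M$ in $\A'$.
\item A recollement $\A$ is equivalent to a MacPherson--Vilonen construction if and only if $i_*$ has an exact retraction and $\Ext^2_{\A'}(L,M)\to\Ext^2_\A(L,M)$ is surjective for all $L,M$ in $\A'$.
\end{enumerate}}

Saturation is a list of three closure properties (Definition \ref{saturated}). Nondegeneracy asks that one explicit map be invertible for each short exact sequence of $\A''$ (Definition \ref{datum}). The group $\Ext^2_\cS$ is computed among functors $\cS\to\Ind\A'$ which need not be additive. Section \ref{revisited} shows that non-additive functors cannot be avoided, and that $\kappa$ need not extend from $\cS$ to all types.

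Several ideas are borrowed. MacPherson and Vilonen observed that their category depends only on the class of a 2-extension \cite[Proposition 1.2]{MV}. The use of non-additive functors to compute $\Ext$ between additive ones comes from Mac Lane cohomology \cite{JP}; see also \cite{Ka}. Full faithfulness is proved in \cite{Tr}, following \cite{Vi}, for a particular comparison functor, by an argument which adapts to the general case. What we add on this point is the description of the image.

\section{Examples}

\subsection{Three recollements}\label{three}
Let $\A'$ and $\A''$ both be the category of finite $\FF_p$-vector spaces. Consider diagrams $(M,X,H,P)$, where $M$ is a finite abelian group, $X$ is in $\A''$, and $H:M\to X$, $P:X\to M$ satisfy $HP=0$. Further relations define three categories:
$$\A_1:\ pM=0,\ PH=0;\qquad \A_2:\ pM=0;\qquad \A_3:\ PH=p.$$
Each is a recollement. The functors $j^*$, $i^*$, $i^!$ send a diagram to $X$, $\Coker P$, $\Ker H$, and
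$$i_*M=(M,0,0,0),\qquad j_!X=(X,X,0,1),\qquad j_*X=(X,X,1,0).$$
In all three cases $K=C=Id$, and a diagram has type $(X,\Ker P,\im H)$. As in \cite[Section 2.2]{FP}, the inclusions of $\A_1$ in $\A_2$ and in $\A_3$ are comparison functors but not equivalences. They miss the type $(\FF_p,0,\FF_p)$, which occurs in $\A_2$ with $M=\FF_p^2$ and in $\A_3$ with $M=\mathbb Z/p^2$.

\subsection{The categories of MacPherson and Vilonen}\label{MVdef}
Let $\xi:F\to G$ be a natural transformation of functors $\A''\to\A'$, with $F$ right exact and $G$ left exact. An object of $\MV(\xi)$ is an object $X$ of $\A''$ together with a factorization $FX\xrightarrow{\alpha}W\xrightarrow{\beta}GX$ of $\xi_X$. Morphisms are the compatible pairs of maps. This category is a recollement \cite{MV}, \cite[Section 3]{FP}. Kernels and cokernels are computed on $X$ and $W$, and $j_!X$, $j_*X$ are the factorizations through $W=FX$, $W=GX$. The functor $W$ is an exact retraction of $i_*$. For instance, $\A_2=\MV(0:Id\to Id)$.

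\section{General properties of recollements}

\subsection{Conventions}
We choose a universe in which the given categories are essentially small. All $\Ext$ groups are Yoneda groups. A full subcategory of an abelian category is called \emph{thick} if it contains $0$ and is closed under kernels, cokernels and extensions.

We use the following facts on ind-objects \cite[Chapter 6 and Section 8.6]{KS}. The category $\Ind\A$ is a Grothendieck category in which $\A$ is thick. For every epi $G\to L$ with $L$ in $\A$, there is a map $G_0\to G$ with $G_0$ in $\A$ such that $G_0\to L$ is epi. Functors extend to ind-objects by filtered colimits, and this preserves exactness and full faithfulness; we keep the same name for the extension. In a recollement, the exact sequence $0\to i_*i^!\to Id\to j_*j^*$ passes to ind-objects. Hence $\Ind\A'$ is the kernel of $j^*$ on $\Ind\A$, and it is thick.

For an additive category $\cS$ and an abelian category $\E$, let $\F(\cS,\E)$ be the abelian category of all functors $\cS\to\E$ which send $0$ to $0$. They preserve zero morphisms, but they need not be additive. We write $\Ext_\cS$ for $\Ext$ in $\F(\cS,\Ind\A')$.

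\begin{Le}\label{ext}
The inclusion of a thick subcategory is injective on $\Ext^2$. The inclusion $\A'\subset\Ind\A'$ is bijective on $\Ext^2$.
\end{Le}
\pf The class of $0\to M\to F\xrightarrow{\xi}G\to L\to0$ vanishes exactly when the class of $F$ in $\Ext^1(\im\xi,M)$ comes from $\Ext^1(G,M)$. These groups are the same in a thick subcategory, whence the first claim. For the second, pull the sequence back along a map $G_0\to G$ as above. The object $F\times_GG_0$ is an extension of $\Ker(G_0\to L)$ by $M$, so it lies in $\A'$. \rdg

\subsection{Mono-epi factorizations}
Let $0\to M\to F\xrightarrow{\xi}G\to L\to0$ be exact in an abelian category $\E$, with class $[\xi]$. A \emph{mono-epi factorization} of $\xi$ is a diagram $F\xrightarrow{\alpha}W\xrightarrow{\beta}G$ with $\alpha$ mono, $\beta$ epi and $\beta\alpha=\xi$. Its kernel-cokernel sequence reads
\begin{equation}\label{four}
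0\to M\to\Ker\beta\to\Coker\alpha\to L\to0 .
\end{equation}
Such diagrams are a case of the butterflies of \cite{AN}, and the next lemma is standard.

\begin{Le}\label{butterfly}
\begin{enumerate}
\item The class of (\ref{four}) is $-[\xi]$.
\item Consider a morphism from $\xi$ to another 2-extension $\xi':F'\to G'$ which is the identity on $L$ and $M$. Then $W\mapsto W\sqcup_FF'$ and $W'\mapsto W'\times_{G'}G$ are inverse equivalences between the mono-epi factorizations of $\xi$ and of $\xi'$. They preserve (\ref{four}).
\item Suppose that $L$ and $M$ lie in a thick subcategory $\A'$. Then $[\xi]$ comes from $\Ext^2_{\A'}(L,M)$ if and only if $\xi$ has a mono-epi factorization with $\Ker\beta$ in $\A'$.
\end{enumerate}
\end{Le}
\pf i. The two-term complex $F\oplus\Ker\beta\to W$, $(x,y)\mapsto\alpha x+y$, maps onto the complexes $F\to G$ and $\Ker\beta\to\Coker\alpha$, with acyclic kernels. The two resulting identifications of its cokernel with $L$ agree. Those of its kernel with $M$ differ by a sign.

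ii. A square is bicartesian exactly when it induces isomorphisms on the kernels and cokernels of a pair of parallel arrows, and either pair may be used. Place $F\to W\to G$ above $F'\to W'\to G'$. The outer rectangle is bicartesian by hypothesis. A pushout along the mono $\alpha$ is bicartesian, and so is a pullback along the epi $\beta'$. Thus in either construction both squares are bicartesian, which proves the claims.

iii. If $\Ker\beta$ is in $\A'$, so is all of (\ref{four}), and i applies. For the converse, ii lets us assume that $F$ and $G$ are in $\A'$. Take $W=F\oplus G$, $\alpha=(1,0)$ and $\beta=(\xi,1)$. \rdg

\subsection{Types}\label{types}
Let $K,C:\A''\to\A'$ be additive functors. A \emph{type over $X$} is a triple $e=(X,K_e,C_e)$, where $X$ is in $\A''$ and $K_e\subset KX$, $C_e\subset CX$ are subobjects in $\A'$. A morphism $e\to e'$ is a map $f:X\to X'$ with $Kf(K_e)\subset K_{e'}$ and $Cf(C_e)\subset C_{e'}$. Types form an additive category $\T$, with additive functors
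$$U,V:\T\to\A',\qquad U(e)=C_e,\qquad V(e)=KX/K_e .$$

\begin{De}\label{saturated}
A full subcategory $\cS$ of $\T$ is \emph{saturated} if:
\begin{enumerate}
\item it contains $0$ and is closed under finite direct sums;
\item for $f:e\to e'$ with $U(f)$ epi, $e\in\cS$ implies $e'\in\cS$;
\item for $f:e\to e'$ with $V(f)$ mono, $e'\in\cS$ implies $e\in\cS$.
\end{enumerate}
\end{De}
Such a subcategory contains every $e$ with $U(e)=0$ or $V(e)=0$. Passage to opposite categories exchanges $K$ with $C$ and $U$ with $V$, and it preserves saturation.

Now let $\A$ be a recollement, with counit $\epsilon:j_!j^*\to Id$ and unit $\eta:Id\to j_*j^*$. The norm $N:j_!\to j_*$ is the map with $j^*N=1$. We recall from \cite[Section 4.1]{FP} that
$$\eta\epsilon=Nj^*,\quad \Coker\epsilon=i^*,\quad\Ker\eta=i^!,\quad \Ker N=K,\quad\Coker N=C,$$
where $K=i^!j_!$ and $C=i^*j_*$. The snake lemma shows that $K$ and $C$ are \emph{half exact}: they send a short exact sequence to a sequence which is exact in the middle.

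For a type $e$ over $X$, put $J_!(e)=j_!X/K_e$, and let $J_*(e)\subset j_*X$ be the preimage of $C_e$. The norm induces an exact sequence of functors $\T\to\A$:
\begin{equation}\label{nu}
0\to V\to J_!\xrightarrow{\ \nu\ }J_*\to U\to0 .
\end{equation}
The \emph{type functor} $t:\A\to\T$ is the additive functor
$$tA=(j^*A,\ \Ker\epsilon_A,\ \im\eta_A/\im N)=(j^*A,\ \Ker i^!\epsilon_A,\ \im i^*\eta_A).$$
The maps $\epsilon_A$ and $\eta_A$ induce a mono-epi factorization $J_!(tA)\into A\onto J_*(tA)$. Its sequence (\ref{four}) is
\begin{equation}\label{intrinsic}
0\to V(tA)\to i^!A\to i^*A\to U(tA)\to0 .
\end{equation}
Let $\cS(\A)\subset\T$ be the essential image of $t$.

\begin{Prop}\label{realized}
\begin{enumerate}
\item Let $J_!(e)\xrightarrow{\alpha}W\xrightarrow{\beta}J_*(e)$ be a mono-epi factorization of $\nu_e$ with $\Ker\beta$ in $\A'$. Then $j^*\alpha$ identifies $e$ with $tW$, and $\alpha,\beta$ with the maps induced by $\epsilon_W,\eta_W$.
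\item A type $e$ is in $\cS(\A)$ if and only if $[\nu_e]\in\Ext^2_\A(U(e),V(e))$ comes from $\Ext^2_{\A'}(U(e),V(e))$.
\item The category $\cS(\A)$ is saturated.
\end{enumerate}
\end{Prop}
\pf In i, the maps $j^*\alpha$ and $j^*\beta$ are inverse isomorphisms, and by adjunction they determine $\alpha$ and $\beta$. This proves i, and ii follows by Lemma \ref{butterfly}.iii.

The first saturation axiom holds because $t$ is additive. Let $f:tA\to e'$ have $U(f)$ epi, and let $W$ be the pushout of $A\leftarrow J_!(tA)\to J_!(e')$. The map $J_!(e')\to W$ is mono with cokernel $i^*A$. The map $W\to J_*(e')$ is epi, since its image contains $\im\nu_{e'}$ and maps onto $U(e')$. Its kernel is in $\A'$ by (\ref{four}). So $W$ has type $e'$. The third axiom is dual. \rdg

\begin{Le}\label{functorial}
A comparison functor $E:\A\to\B$ identifies the functors $K$, $C$ of $\A$ with those of $\B$. It carries (\ref{nu}) to (\ref{nu}), and it commutes with $t$, $i^*$ and $i^!$. In particular $\cS(\A)\subset\cS(\B)$.
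\end{Le}
\pf Fix isomorphisms $Ei_*\cong i_*$ and $j^*E\cong j^*$. The resulting map $j_!X\to Ej_!X$ is the counit at an object of the essential image of $j_!$, so it is invertible. Dually, so is $Ej_*X\to j_*X$. These isomorphisms identify $E\epsilon_A$, $E\eta_A$, $EN$ with $\epsilon_{EA}$, $\eta_{EA}$, $N$, as one checks after applying $j^*$. The rest follows from the exactness of $E$. \rdg

\section{A gluing construction}\label{gluing}

\subsection{Gluing data}
Let $K,C:\A''\to\A'$ be additive, let $\cS\subset\T$ be saturated, and let $\E$ be an abelian category in which $\A'$ is thick. Consider an exact sequence in $\F(\cS,\E)$:
$$0\to V\to F\xrightarrow{\ \xi\ }G\to U\to0 .$$
An object $a=(e,W,\alpha,\beta)$ of the category $\A(\xi)$ consists of a type $e$ in $\cS$ and a mono-epi factorization
$$F(e)\xrightarrow{\ \alpha\ }W\xrightarrow{\ \beta\ }G(e)$$
of $\xi_e$ with $\Ker\beta$ in $\A'$. By (\ref{four}), it is equivalent to require that $\Coker\alpha$ be in $\A'$. A morphism $a\to a'$ \emph{over} $f:e\to e'$ is a map $w:W\to W'$ with $w\alpha=\alpha'F(f)$ and $\beta'w=G(f)\beta$. For $e$ over $X$, we put
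$$ta=e,\quad j^*a=X,\quad i^!a=\Ker\beta,\quad i^*a=\Coker\alpha,\quad i_*M=(0,M,0,0).$$
Thus there is a natural exact sequence in $\A'$:
\begin{equation}\label{foura}
0\to V(ta)\to i^!a\to i^*a\to U(ta)\to0 .
\end{equation}
The constructions of Lemma \ref{butterfly}.ii are natural in $e$. Hence \emph{$\A(\xi)$ depends only on the class $[\xi]$}, up to an equivalence commuting with these five functors.

Given a short exact sequence in $\A''$,
\begin{equation}\label{ses}
0\to X\xrightarrow{\ f\ }Y\xrightarrow{\ g\ }Z\to0,
\end{equation}
consider the morphisms of types
$$e_1=(X,KX,\Ker Cf)\xrightarrow{\ f\ }e_2=(Y,KY,0)\xrightarrow{\ g\ }e_3=(Z,\im Kg,0).$$
These types belong to every saturated subcategory, and $\xi_{e_2}$ is invertible. Since $gf=0$, the map $F(g)\,\xi_{e_2}^{-1}\,G(f):G(e_1)\to F(e_3)$ vanishes on $\im\xi_{e_1}$ and lands in $\Ker\xi_{e_3}$. It therefore induces a map
$$\tau:\ \Ker Cf=U(e_1)\longrightarrow V(e_3)=\Coker Kg,$$
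which depends only on $[\xi]$.

\begin{De}\label{datum}
The class $[\xi]$ is \emph{nondegenerate} if $\tau$ is invertible for every sequence (\ref{ses}). A \emph{gluing datum} $(K,C,\cS,\kappa)$ consists of half exact additive functors $K,C:\A''\to\A'$, a saturated $\cS\subset\T$, and a nondegenerate $\kappa\in\Ext^2_\cS(U,V)$. An isomorphism of gluing data is a pair of isomorphisms $K\cong K'$, $C\cong C'$ which carries $\cS$ onto $\cS'$ and $\kappa$ to $\kappa'$.
\end{De}
The restriction of a gluing datum to a smaller saturated subcategory is again a gluing datum.

\begin{Th}\label{abelian}
If $K$ and $C$ are half exact and $[\xi]$ is nondegenerate, then $\A(\xi)$ is an abelian category and a recollement of $\A''$ and $\A'$. One has $i^!j_!=K$ and $i^*j_*=C$, the type functor is $t$, and the sequence (\ref{intrinsic}) is (\ref{foura}).
\end{Th}
The proof takes up the rest of this section. Even the additivity of $\A(\xi)$ needs an argument, since $F$ and $G$ need not be additive. The hypotheses and the construction are self-dual, so each step has a dual.

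\subsection{Morphisms and adjoints}
Since $F$ and $G$ preserve zero morphisms, there is a bijection
\begin{equation}\label{zero}
\{\varphi:a\to b\mid j^*\varphi=0\}\cong\Hom_{\A'}(i^*a,i^!b),
\end{equation}
natural in $a$ and $b$. In particular $i^*\dashv i_*\dashv i^!$, the functor $i_*$ is an equivalence onto the kernel of $j^*$, and $i_*0$ is a zero object.

\begin{Le}\label{iso}
A morphism $\varphi$ of $\A(\xi)$ is invertible in each of the following cases:
\begin{enumerate}
\item $t\varphi$ is invertible, one of $i^!\varphi$, $i^*\varphi$ is mono, and one of them is epi;
\item $j^*\varphi$ is invertible, $i^!\varphi$ is mono, and $i^*\varphi$ is epi.
\end{enumerate}
\end{Le}
\pf i. Split (\ref{foura}) into two short exact sequences. By the snake lemma, $i^!\varphi$ and $i^*\varphi$ have isomorphic kernels and isomorphic cokernels. So both are invertible. Now apply the five lemma to $0\to F(e)\to W\to i^*a\to0$.

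ii. Since $j^*\varphi$ is invertible, $V(t\varphi)$ is epi and $U(t\varphi)$ is mono. By (\ref{foura}) the first is also mono and the second is also epi. So $t\varphi$ is invertible. \rdg

Consider finitely many objects $a_\lambda=(e_\lambda,W_\lambda,\alpha_\lambda,\beta_\lambda)$ and morphisms $f_\lambda:e_\lambda\to e$ in $\cS$ such that $\bigoplus U(e_\lambda)\to U(e)$ is epi. Form the pushout
$$\xymatrix{\bigoplus F(e_\lambda)\ar[r]^{\oplus\alpha_\lambda}\ar[d]_{(F(f_\lambda))}&\bigoplus W_\lambda\ar[d]\\ F(e)\ar[r]^{\alpha}&W.}$$
The map $\alpha$ is mono, with cokernel $\bigoplus i^*a_\lambda$. The maps $\xi_e$ and $G(f_\lambda)\beta_\lambda$ define $\beta:W\to G(e)$. It is epi, because its image contains $\im\xi_e$ and maps onto $U(e)$. We call $a=(e,W,\alpha,\beta)$ the \emph{amalgam} of the family. It satisfies $i^*a=\bigoplus i^*a_\lambda$, and the pushout gives a universal property: \emph{for $h:e\to tb$, morphisms $a\to b$ over $h$ correspond bijectively to families of morphisms $a_\lambda\to b$ over $hf_\lambda$.} We need three cases.

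\smallskip
\emph{The empty family}, with $e=(X,0,0)$, gives an object $j_!X$ with $W=F(e)$. The universal property says that $j_!\dashv j^*$. We have $j^*j_!=Id$, so $j_!$ is fully faithful, and $i^!j_!=K$. For an object $a$ with $j^*a=X$, the counit induces the composite $KX\onto V(ta)\into i^!a$. Dually, $j^*$ has a fully faithful right adjoint $j_*$ with $i^*j_*=C$, and the unit induces $i^*a\onto U(ta)\into CX$. \emph{To prove Theorem \ref{abelian}, it thus remains to show that $\A(\xi)$ is abelian.}

\smallskip
\emph{One object} $a$, of type $e$ over $Y$, and a map $g:Y\to Z$ give an amalgam $g_+a$ of type $(Z,Kg(K_e),Cg(C_e))$. This type is in $\cS$ by saturation. We have $i^*g_+a=i^*a$. For any $h:Z\to j^*b$, morphisms $g_+a\to b$ over $h$ correspond to morphisms $a\to b$ over $hg$. Dually, $f:X\to Y$ gives a morphism $f^+a\to a$, where $f^+a$ has type $(X,(Kf)^{-1}K_e,(Cf)^{-1}C_e)$ and $i^!f^+a=i^!a$.

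\smallskip
\emph{Two objects} $a$ and $b$, with $e=ta\oplus tb$, give the coproduct $a\sqcup b$. Dually there is a product $a\times b$ of the same type.

\begin{Le}
The category $\A(\xi)$ is additive.
\end{Le}
\pf The canonical map $c:a\sqcup b\to a\times b$ lies over the identity of $ta\oplus tb$. The map $i^*c:i^*a\oplus i^*b\to i^*(a\times b)$ has a retraction, given by the projections. Dually $i^!c$ has a section. By Lemma \ref{iso}.i, $c$ is invertible. So $\A(\xi)$ has biproducts, and the adjoint functors $j^*$, $i^*$, $i^!$ preserve them. By Lemma \ref{iso}.ii, the endomorphism $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of $a\oplus a$ is invertible. Hence $1_a$ has an additive inverse. \rdg

\subsection{Kernels and cokernels}
\begin{Le}\label{quotient}
Let $M$ be a subobject of $i^!b$ in $\A'$. There is a morphism $b\to b/M$ which is universal among the morphisms $\psi:b\to c$ such that $i^!\psi$ kills $M$. Moreover $i^!(b/M)=(i^!b)/M$.
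\end{Le}
\pf Let $e=tb$ and $M_0=M\cap V(e)$. Enlarge $K_e$ so as to obtain a type $e'$ with $V(e')=V(e)/M_0$ and $U(e')=U(e)$. It is in $\cS$. Let $b'=(e',W',\alpha',\beta')$ be the amalgam of $b$ along $e\to e'$. The morphism $b\to b'$ is invertible on the last two terms of (\ref{foura}), so $i^!b'=(i^!b)/M_0$. The subobject $M'=M/M_0$ of $\Ker\beta'$ satisfies
$$M'\cap\im\alpha'=M'\cap V(e')=0.$$
Hence $W'/M'$ is again a mono-epi factorization of $\xi_{e'}$. This defines $b/M$, and $i^!(b/M)=(i^!b)/M$.

If $i^!\psi$ kills $M$, its restriction $V(t\psi)$ kills $M_0$. So $j^*\psi$ is a morphism $e'\to tc$, and $\psi$ factors uniquely through $b'$. The resulting map on $W'$ kills $M'$. \rdg

\begin{Le}\label{coker}
The category $\A(\xi)$ has kernels and cokernels. If $g$ is the cokernel of $j^*\varphi$, then the cokernel of $\varphi:a\to b$ has the form $(g_+b)/M$.
\end{Le}
\pf By (\ref{zero}), the composite $a\to b\to g_+b$ corresponds to a map $i^*a\to i^!g_+b$. Let $M$ be its image. If $\psi\varphi=0$, then $j^*\psi$ factors uniquely through $g$, so $\psi$ factors uniquely through $g_+b$. By (\ref{zero}) again, a morphism $\psi':g_+b\to c$ vanishes on $a$ exactly when $i^!\psi'$ kills $M$. Thus $(g_+b)/M$ is a cokernel of $\varphi$. Kernels are dual. \rdg

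\subsection{Exactness}
The next lemma is where half exactness and nondegeneracy enter.

\begin{Le}\label{key}
Let (\ref{ses}) be exact and let $j^*a=Y$. The map $\theta_a:i^*f^+a\to i^!g_+a$ which corresponds under (\ref{zero}) to $f^+a\to a\to g_+a$ is epi.
\end{Le}
\pf The map $\theta_a$ is natural for morphisms over $1_Y$. In the chain
$$i^!a=i^!f^+a\longrightarrow i^*f^+a\xrightarrow{\ \theta_a\ }i^!g_+a\longrightarrow i^*g_+a=i^*a,$$
the first two arrows compose to $i^!(a\to g_+a)$, the last two compose to $i^*(f^+a\to a)$, and all three compose to the middle arrow of (\ref{foura}).

Put $e=ta$. The image of $i^*f^+a$ in $i^*a$ contains the image of $i^!a$, which is $\Ker(i^*a\to C_e)$. Its image in $C_e$ is $C_e\cap\im Cf=C_e\cap\Ker Cg$. It is therefore equal to $\Ker(i^*a\to CZ)$. By (\ref{foura}) for $g_+a$, this is also the image of $i^!g_+a$. Consequently
$$\im\theta_a+V(tg_+a)=i^!g_+a .$$
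Now $g_+j_!Y=j_!Z$, and $V(tg_+a)$ is the image of $i^!j_!Z$ under the counit. By naturality for $j_!Y\to a$, it suffices to show that $\theta_{j_!Y}:i^*f^+j_!Y\to KZ$ is epi.

The chain above shows that the image of $\theta_{j_!Y}$ contains $\im Kg$. Let $m$ be the object of type $e_2$ with $W=F(e_2)\cong G(e_2)$. Then $f^+m$ has type $e_1$ and $W=G(e_1)$, while $g_+m$ has type $e_3$ and $W=F(e_3)$. Hence $\theta_m=\tau$. Naturality for $j_!Y\to m$ gives a commutative square
$$\xymatrix{i^*f^+j_!Y\ar[r]^{\theta_{j_!Y}}\ar[d]&KZ\ar[d]\\ \Ker Cf\ar[r]^{\tau}&\Coker Kg.}$$
The right arrow is the projection. The left arrow is the last arrow of (\ref{foura}) for $f^+j_!Y$, so it is epi. Since $\tau$ is epi, so is $\theta_{j_!Y}$. \rdg

\noindent{\it End of the proof of Theorem \ref{abelian}}. Let $\varphi:a\to b$ have kernel $k$, and let $q=\Coker k$ be its coimage. The functor $j^*$ has both adjoints, so it preserves kernels and cokernels. Thus $f=j^*k$ and its cokernel $g$ form a short exact sequence. We claim that $S=\Ker(i^!q\to i^!b)$ is zero.

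By Lemmas \ref{quotient}, \ref{coker} and \ref{key}, the morphism $f^+a\to q$ corresponds to an epi $\pi:i^*f^+a\to i^!q$. The dual of Lemma \ref{quotient} gives a morphism $n\to f^+a$ such that $i^*n$ is the subobject $\pi^{-1}(S)$ of $i^*f^+a$. Then $n\to q$ corresponds under (\ref{zero}) to a map with image $S$, so $n\to b$ is zero. Hence $n\to a$ factors through $k$, and $n\to q$ is zero. This proves $S=0$.

Let $c$ be the canonical map from the coimage of $\varphi$ to its image. We have shown that $i^!c$ is mono. Dually, $i^*c$ is epi. Finally, $j^*c$ is invertible because $\A''$ is abelian. By Lemma \ref{iso}.ii, $c$ is invertible. \rdg

\section{The classification of recollements}

Let $\A$ be a recollement, put $\cS=\cS(\A)$, and restrict (\ref{nu}) to $\cS$. Sending $A$ to the factorization $J_!(tA)\into A\onto J_*(tA)$ gives an equivalence
\begin{equation}\label{taut}
\A\simeq\A(\nu).
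\end{equation}
Indeed, it is essentially surjective by Proposition \ref{realized}.i, and it is fully faithful because a morphism $w$ of $\A$ lies over $j^*w$ and over nothing else. Here we may take $\E=\A$ or $\E=\Ind\A$, since $\A$ is closed under extensions in $\Ind\A$. The task is to replace $\nu$ by a 2-extension with values in $\Ind\A'$. For this we choose an ind-object of each type, functorially.

\begin{Le}\label{section}
There is a functor $\Xi$ in $\F(\cS,\Ind\A)$ such that $t\,\Xi$ is isomorphic to the inclusion $\cS\to\Ind\cS$.
\end{Le}
\pf Fix a set of representatives of the objects of $\A(\nu)$. For $e$ in $\cS$, consider the finite sets $I$ of pairs $(a,\ f:ta\to e)$, with $a$ a representative, such that the maps $U(f)$ are jointly epi. They form a directed set, which is not empty because $e$ is the type of an object. Let $\Xi_I$ be the amalgam of $I$. It has type $e$.

Let $h:e\to e'$ be a morphism, and let $I'$ be such a set for $e'$ which contains $(a,hf)$ for all $(a,f)$ in $I$. There is a unique morphism $\Xi_I\to\Xi_{I'}$ over $h$ which carries the structure map of each $(a,f)$ to that of $(a,hf)$. By uniqueness, these morphisms are closed under composition. So $\Xi(e)=\varinjlim_I\Xi_I$ defines a functor $\cS\to\Ind\A$, and $t\,\Xi(e)$ is the constant system $e$.

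The maps $0\to e\to0$ split off the constant functor $\Xi(0)$ as a direct summand of $\Xi$. Since $t$ is additive and kills $\Xi(0)$, we may replace $\Xi$ by the complementary summand. \rdg

Extend (\ref{intrinsic}) to ind-objects and compose with $\Xi$. As filtered colimits are exact, we obtain an exact sequence in $\F(\cS,\Ind\A')$:
\begin{equation}\label{kappa}
0\to V\to i^!\Xi\to i^*\Xi\to U\to0 .
\end{equation}
Let $\kappa(\A)\in\Ext^2_\cS(U,V)$ be the negative of its class.

\begin{Prop}\label{class}
The class $\kappa(\A)$ is the only element of $\Ext^2_\cS(U,V)$ whose image in $\Ext^2_{\F(\cS,\Ind\A)}(U,V)$ is $[\nu]$. It is nondegenerate. If $\A\to\B$ is a comparison functor, then $\kappa(\A)$ is the restriction of $\kappa(\B)$ to $\cS(\A)$.
\end{Prop}
\pf The factorizations $J_!(tA)\into A\onto J_*(tA)$ give a mono-epi factorization $J_!\into\Xi\onto J_*$ of $\nu$, with sequence (\ref{kappa}). By Lemma \ref{butterfly}.i, $\kappa(\A)$ maps to $[\nu]$. Uniqueness follows from Lemma \ref{ext}, since $\F(\cS,\Ind\A')$ is thick in $\F(\cS,\Ind\A)$. The last assertion follows from Lemma \ref{functorial} and the same injectivity for $\F(\cS,\Ind\B)$.

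We may compute $\tau$ with $\nu$. Put $j_{!*}=\im N$, so that $J_!(e_2)=J_*(e_2)=j_{!*}Y$. The object $J_*(e_1)$ is the preimage of $j_{!*}Y$ under $j_*f$. As $j_*$ is left exact, it maps isomorphically onto $\Ker j_{!*}g$. Dually, $J_!(e_3)=\Coker j_{!*}f$. Thus $U(e_1)$ and $V(e_3)$ are both identified with $\Ker j_{!*}g/\im j_{!*}f$, and $\tau$ becomes the identity. \rdg

\begin{Th}\label{classification}
The assignment
$$\A\longmapsto\bigl(i^!j_!,\ i^*j_*,\ \cS(\A),\ \kappa(\A)\bigr)$$
is a bijection from equivalence classes of recollements of $\A''$ and $\A'$ to isomorphism classes of gluing data. Its inverse sends $(K,C,\cS,[\xi])$ to $\A(\xi)$.
\end{Th}
\pf The first map is well defined by Propositions \ref{realized} and \ref{class}, and the second by Section \ref{gluing}.

Let $\xi$ represent $\kappa(\A)$. Then $\xi$ and $\nu$ have the same class in $\F(\cS,\Ind\A)$. With (\ref{taut}), this gives equivalences $\A\simeq\A(\nu)\simeq\A(\xi)$. They commute with $i_*$ and $j^*$, hence with the adjoints of these functors.

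Conversely, let $(K,C,\cS,[\xi])$ be a gluing datum and put $\A=\A(\xi)$. This category is essentially small, since each $W$ is an extension of some $G(e)$ by an object of $\A'$. By Theorem \ref{abelian}, it gives back $K$ and $C$, and $\cS(\A)\subset\cS$. Lemmas \ref{ext} and \ref{butterfly}.iii provide an object of each type in $\cS$, so $\cS(\A)=\cS$. Finally, $a\mapsto W$ is a functor $\A\to\Ind\A'$, with natural maps $Ft\into W\onto Gt$. Extend them to $\Ind\A$ by filtered colimits and compose with $\Xi$. The result is a mono-epi factorization $F\into W\Xi\onto G$ of $\xi$. Its sequence is (\ref{kappa}), because (\ref{foura}) agrees with (\ref{intrinsic}). Lemma \ref{butterfly}.i gives $\kappa(\A)=[\xi]$. \rdg

\section{Comparison theorems}

\begin{Th}\label{comparison}
Let $E:\A\to\B$ be a comparison functor. Then $E$ is fully faithful. Its essential image is closed under subquotients, and it consists of the objects whose type lies in $\cS(\A)$. The following are equivalent:
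\begin{enumerate}
\item $E$ is an equivalence;
\item $\Ext^2_\A(L,M)\to\Ext^2_\B(L,M)$ is injective for all $L,M$ in $\A'$;
\item $\cS(\A)=\cS(\B)$.
\end{enumerate}
\end{Th}
\pf If $EA=0$, then $j^*A=0$, so $A$ is in $\A'$ and $A=0$. Being exact, $E$ is therefore faithful and reflects isomorphisms.

Let $B\subset EA$, and put $Y=j^*B\subset X=j^*A$. Consider the subobjects
$$A_0=\im(j_!Y\to A)\ \subset\ A_1=\Ker\bigl(A\to j_*(X/Y)\bigr).$$
The quotient $A_1/A_0$ is in $\A'$, and $EA_0\subset B\subset EA_1$ by adjunction. An object of $\A'$ has the same subobjects in $\A'$, in $\A$ and in $\B$. So $B$ comes from a subobject of $A$, and the essential image is closed under subquotients. In particular, the graph of a map $EA\to EA'$ comes from a subobject $\Gamma\subset A\oplus A'$. The projection $\Gamma\to A$ is invertible, so $\Gamma$ is the graph of a map $A\to A'$. Thus $E$ is full.

Suppose that $B$ in $\B$ and $A$ in $\A$ have the same type $e$. Then $B$ and $EA$ are both mono-epi factorizations of $\nu_e$. Put $D=EA\times_{J_*(e)}B$. The diagonal map $J_!(e)\to D$ becomes invertible under $j^*$, so its cokernel $M$ is in $\A'$. The map $D\to EA\oplus M$ is mono, because $J_!(e)\to EA$ is mono. The map $D\to B$ is epi, because $EA\to J_*(e)$ is epi. So $B$ is a subquotient of $E(A\oplus M)$, and it lies in the essential image.

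This proves the first assertions, and also that iii implies i. Clearly i implies ii. Assume ii, and let $e$ be in $\cS(\B)$. By Proposition \ref{realized}.ii, the class $[\nu_e]$ of $\B$ comes from a class $x$ of $\A'$. The class $[\nu_e]$ of $\A$ and the image of $x$ in $\A$ become equal in $\B$, so they are equal. Hence $e$ is in $\cS(\A)$. \rdg

\begin{Th}\label{existence}
A comparison functor $\A\to\B$ exists if and only if the gluing datum of $\A$ is isomorphic to the restriction of that of $\B$ to a saturated subcategory. The essential images of the comparison functors with target $\B$ are in bijection with the saturated subcategories contained in $\cS(\B)$.
\end{Th}
\pf The condition is necessary by Proposition \ref{class}. Conversely, write $\B=\A(\xi)$ and let $\cS\subset\cS(\B)$ be saturated. The inclusion $\A(\xi|_\cS)\to\A(\xi)$ is a comparison functor, because kernels, cokernels, $j_!$ and $j_*$ are given by the same constructions in both categories. Theorems \ref{classification} and \ref{comparison} now give both assertions. \rdg

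\section{Pre-hereditary recollements}

\subsection{Recollements in which every type occurs}
The term \emph{pre-hereditary} is defined in \cite[Definition 8.1]{FP} when there are enough projectives. We extend it to every recollement which satisfies the conditions below. Condition i is studied in \cite{Ps}. The objects in iii are analogous to the maximal and tilting extensions of \cite{Be,BBM,Tr}, and the three-term complex in the proof is adapted from these papers.

\begin{Prop}\label{prehered}
For a recollement $\A$, the following are equivalent:
\begin{enumerate}
\item $\Ext^2_{\A'}(L,M)\to\Ext^2_\A(L,M)$ is surjective for all $L,M$ in $\A'$;
\item $\cS(\A)=\T$;
\item for each $X$ in $\A''$, there is an object of type $(X,0,CX)$.
\end{enumerate}
If the categories have enough projectives, these conditions hold exactly when $\mathrm L_2i^*$ vanishes on the projectives of $\A'$.
\end{Prop}
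\pf By Proposition \ref{realized}.ii, i implies ii, and ii clearly implies iii. Assume iii, and let $0\to M\to A\xrightarrow{\varphi}B\to L\to0$ be exact. Identify $X=j^*A$ with $j^*B$ by $\varphi$. An object $T$ of type $(X,0,CX)$ gives a mono-epi factorization $j_!X\xrightarrow{\alpha}T\xrightarrow{\beta}j_*X$ of $N$. Let $W$ be the homology of the complex
$$j_!X\xrightarrow{(\epsilon_A,\,-\alpha,\,0)}A\oplus T\oplus B\xrightarrow{(\eta_A,\,\beta,\,-\eta_B)}j_*X .$$
The map $(1,0,\varphi):A\to W$ is mono because $\alpha$ is mono. The projection $W\to B$ is epi because $\beta$ is epi. Its kernel is the homology of $j_!X\to A\oplus T\to j_*X$, which $j^*$ kills. Lemma \ref{butterfly}.iii gives i.

With enough projectives, there is a spectral sequence
$$\Ext^p_{\A'}((\mathrm L_qi^*)L,M)\Longrightarrow\Ext^{p+q}_\A(L,M)$$
whose row $q=1$ vanishes for $L$ in $\A'$ \cite[Section 4.2]{FP}. For $L$ projective in $\A'$, it gives $\Ext^2_\A(L,M)\cong\Hom((\mathrm L_2i^*)L,M)$. So i implies $(\mathrm L_2i^*)L=0$. Conversely, if $\mathrm L_2i^*$ vanishes on the projectives of $\A'$, it vanishes on $\A'$ \cite[Proposition 8.2]{FP}, and the spectral sequence gives i. \rdg

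Theorem \ref{comparison} now strengthens \cite[Theorem 8.4]{FP}, where both recollements are assumed pre-hereditary with enough projectives.

\begin{Co}\label{source}
A comparison functor with pre-hereditary source is an equivalence.
\end{Co}

\subsection{MacPherson--Vilonen recollements}
\begin{Th}\label{MVth}
A recollement is equivalent to one of the categories of Section \ref{MVdef} if and only if it is pre-hereditary and $i_*$ has an exact retraction.
\end{Th}
\pf The category $\MV(\xi)$ has an exact retraction. It is pre-hereditary, since the mono-epi factorization of $\xi_X$ through $FX\oplus GX$ has type $(X,0,CX)$. Conversely, let $r$ be an exact retraction. As in \cite{FP}, consider the functor $\A\to\MV(rN)$ which sends $A$ to $(j^*A,rA,r\epsilon_A,r\eta_A)$. It is exact and commutes with $i_*$, $j^*$, $j_!$ and $j_*$. Corollary \ref{source} applies. \rdg

One can dispense with the retraction by allowing more functors. Let $K,C:\A''\to\A'$ be half exact additive functors, and let
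$$0\to K\to F\xrightarrow{\ \xi\ }G\to C\to0$$
be exact in $\F(\A'',\Ind\A')$. Define $\MV(\xi)$ as in Section \ref{MVdef}, with $W$ in $\Ind\A'$, but require the kernels and cokernels of $\alpha$ and $\beta$ to lie in $\A'$. For a type $e$ over $X$, let $\tilde\xi_e$ be the induced map from $FX/K_e$ to the preimage of $C_e$ in $GX$. This defines a 2-extension $\tilde\xi$ of $U$ by $V$ on $\T$. We call $[\xi]$ nondegenerate if $[\tilde\xi]$ is. In terms of elements, if $x\in GX$ and $Gf(x)=\xi_Y(y)$, then $\tau$ sends the class of $x$ to that of $Fg(y)$.

\begin{Th}\label{preclass}
Equivalence classes of pre-hereditary recollements are in bijection with isomorphism classes of triples $(K,C,[\xi])$, where $K,C:\A''\to\A'$ are half exact additive functors and $[\xi]\in\Ext^2_{\F(\A'',\Ind\A')}(C,K)$ is nondegenerate. The recollement attached to a triple is $\MV(\xi)$.
\end{Th}
\pf An object of $\MV(\xi)$ induces a mono-epi factorization of $\tilde\xi_e$ for exactly one type, namely $e=(X,\Ker\alpha,\im\beta/\im\xi_X)$. Morphisms respect these types. So $\MV(\xi)=\A(\tilde\xi)$. The restriction of $\tilde\xi$ along $s:X\mapsto(X,0,CX)$ is $\xi$. By Theorem \ref{classification}, it suffices to show that restriction along $s$ is bijective on $\Ext^2_\T(U,V)$.

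An adjunction $\lambda\dashv\rho$ between additive categories gives, by precomposition, an adjunction of exact functors. Hence, for functors $\Phi$ and $\Psi$ with values in $\Ind\A'$,
\begin{equation}\label{adj}
\Ext^*(\Phi\rho,\Psi)\cong\Ext^*(\Phi,\Psi\lambda).
\end{equation}
Let $\T_0$ consist of the types with $K_e=0$. Its inclusion in $\T$ has the right adjoint $\rho(e)=(X,0,C_e)$, and $U=U\rho$. So restriction gives $\Ext^2_\T(U,V)\cong\Ext^2_{\T_0}(U,V)$. On $\T_0$ we have $V=K\pi$, where $\pi:\T_0\to\A''$ is the forgetful functor. Since $\pi\dashv s$, restriction along $s$ gives $\Ext^2_{\T_0}(U,K\pi)\cong\Ext^2(Us,K)$, and $Us=C$. \rdg

\subsection{Two applications}\label{revisited}
\begin{Prop}
Let $\A'$ and $\A''$ be the category of finite $\FF_p$-vector spaces. Up to equivalence, there are exactly three recollements with $i^!j_!\cong i^*j_*\cong Id$, namely those of Section \ref{three}.
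\end{Prop}
\pf A type is a vector space with two subspaces, so it is a direct sum of types of dimension one. Among these, only $(\FF_p,0,\FF_p)$ has both $U\ne0$ and $V\neq0$. Saturated subcategories are closed under sums and summands. So the only candidates are $\T$ and the category $\cS_0$ of types with $C_e\subset K_e$.

On $\cS_0$, the functor $U$ has the left adjoint $M\mapsto(M,M,M)$, on which $V$ vanishes. By (\ref{adj}), $\Ext^2_{\cS_0}(U,V)=0$. For $\T$, Theorem \ref{preclass} leads to $\Ext^2(Id,Id)$, computed among functors from finite $\FF_p$-vector spaces to $\FF_p$-vector spaces. This group is $\FF_p$ \cite{FLS}, and it has two orbits under rescaling of $K$. There are thus at most three recollements. Those of Section \ref{three} are pairwise inequivalent: only $\A_1$ misses a type, and only $\A_3$ has objects which $p$ does not kill. \rdg

The recollement $\A_3$ is pre-hereditary. It has no exact retraction $r$, since $(r,j^*)$ would be a faithful additive functor to an $\FF_p$-linear category. Its class in $\Ext^2(Id,Id)$ is not zero. This class has no representative made of additive functors, because these form a semisimple category. So non-additive functors are needed in Theorems \ref{classification} and \ref{preclass}.

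One might hope to cut every recollement out of a pre-hereditary one, and so to reduce Theorem \ref{classification} to Theorem \ref{preclass}. This is not possible.

\begin{Prop}
There is a recollement $\A$ of categories of finite-dimensional modules which admits no comparison functor to a pre-hereditary recollement. Its class $\kappa(\A)$ does not extend to $\T$.
\end{Prop}
\pf Let $k$ be a field and $\Lambda=k[x]/(x^3)$. Let $R$ be the Auslander algebra $\mathrm{End}_\Lambda(\Lambda\oplus\Lambda/x^2\oplus\Lambda/x)$, which has global dimension $2$. Let $u\in R$ be the projection onto $\Lambda$. Take for $\A'$, $\A$, $\A''$ the finite-dimensional modules over $R/RuR$, $R$, $uRu$. The algebra $R/RuR$ is given by the quiver $1\rightleftarrows2$ with both composites zero. Its simple modules $S_1$, $S_2$ are syzygies of each other. So there is an exact sequence $0\to S_2\to P\to S_1\to0$ with $P$ projective in $\A'$, and $\Ext^3_{\A'}(S_1,S_2)\neq0$.

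Suppose that $\A\to\B$ is a comparison functor with $\B$ pre-hereditary. Then $\Ext^2_\B(P,S_2)=0$, and the natural map
$$\Ext^3_{\A'}(S_1,S_2)\cong\Ext^2_{\A'}(S_2,S_2)\cong\Ext^2_\B(S_2,S_2)\longrightarrow\Ext^3_\B(S_1,S_2)$$
is injective. But it factors through $\Ext^3_\A(S_1,S_2)=0$, a contradiction. An extension of $\kappa(\A)$ to $\T$ would be nondegenerate, since $\tau$ involves only types in $\cS(\A)$. It would give such a comparison functor, by Theorems \ref{classification} and \ref{existence}. \rdg

\end{document}
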